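\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{The Exact Competition Complexity of Prophet Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An online algorithm sees $k$ successive independent copies of a prophet inequality instance and is compared with the prophet on one copy. Brustle, Correa, D\"utting, Ezra, Feldman, and Verdugo showed that $k=\Theta(\log\log(1/\varepsilon))$ copies are necessary and sufficient for a $(1-\varepsilon)$-approximation. We determine the optimal ratio for every $k$, and hence the competition complexity for every $\varepsilon$. The ratio is $\rho_k=1/(1+\delta_k)$, where $\delta_k$ solves
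\[
\sqrt{\delta+2\sqrt{\delta+\cdots+2\sqrt{\delta}}}=1\qquad\text{($k$ square roots).}
\]
Thus $\rho_1=1/2$, $\rho_2=(2+\sqrt2)/4$, and $1-\rho_k\sim 4\cdot 2^{-2^k}$. The ratio is attained, in the sense of stochastic dominance, by one threshold per copy, placed at a quantile of the maximum that does not depend on the instance.

We also show that single threshold algorithms need exactly $\lceil\log_2(1/\varepsilon)\rceil$ copies. Finally, we prove that the same ratio $\rho_k$ is achievable under every linear matroid constraint.
\end{abstract}

\section{Introduction}

The prophet inequality \cite{KS77,KS78} says that a gambler who inspects independent non-negative values in sequence, and may keep one of them, can secure half of their expected maximum. The constant $1/2$ is optimal. Samuel-Cahn \cite{SC84} showed that it is attained by a threshold at the median of the maximum. In economic terms, one posted price recovers half of the welfare of an auction.

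A seller who posts prices can make up for this loss by waiting for more buyers. Brustle, Correa, D\"utting, Ezra, Feldman, and Verdugo \cite{BCDEFV} asked how many more are needed. Their main theorem states that $\Theta(\log\log(1/\varepsilon))$ repetitions of the market reduce the loss to $\varepsilon$. A quantity that grows this slowly is determined, at any realistic accuracy, by the constants that the notation hides. In this paper we compute it exactly, by finding the counterparts of the constant $1/2$ and of the median rule for every number of repetitions.

\subsection{The Model}

We work in the block model of \cite{BCDEFV}. An instance is a list of distributions $F_1,\dots,F_n$. The algorithm sees $k$ independent copies of the instance, called \emph{blocks}, one after another, and accepts at most one of the $nk$ values. The benchmark is the expected maximum of one block. The \emph{$(1-\varepsilon)$-competition complexity} of a class of algorithms is the least number of blocks with which the class secures a $1-\varepsilon$ fraction of the benchmark on every instance. A \emph{block threshold algorithm} uses one threshold per block, and a \emph{single threshold algorithm} uses the same threshold throughout.

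\subsection{Our Contribution}

For block threshold algorithms, \cite{BCDEFV} prove the ratio $4/5$ for $k=2$ and the ratio $1-(5/4)^{-(5/4)^k}$ for every $k\geq 2$. Their impossibility result for expected values is inherited from the i.i.d.\ case \cite{BCDV}, and it matches the number of copies up to a constant factor. To our knowledge these are the best previous bounds; see also the recent overview in \cite{AB26}. We close the gap for every $k$. Let $\delta_k$ and $\rho_k$ be as in the abstract.

\medskip
\noindent{\bf Main Result 1 (Theorem~\ref{thm:block}):} The optimal ratio with $k$ blocks is exactly $\rho_k$, both for block threshold algorithms and for arbitrary online algorithms. The $(1-\varepsilon)$-competition complexity is the least $k$ with $\delta_k\le\varepsilon/(1-\varepsilon)$, which is $\log_2\log_2(1/\varepsilon)+O(1)$.
\medskip

The first values, rounded, are as follows.
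\begin{center}
\begin{tabular}{c|ccccc}
$k$ & $1$ & $2$ & $3$ & $4$ & $5$\\ \hline
$\rho_k$ & $0.5$ & $0.853553$ & $0.986928$ & $0.999940$ & $1-9.31\cdot10^{-10}$
\end{tabular}
\end{center}
For instance, $\varepsilon=10^{-9}$ requires exactly $5$ copies, where the bound of \cite{BCDEFV} gives $21$. Our algorithm uses only $k$ fixed quantiles of the maximum. Its guarantee holds in the sense of stochastic dominance, and it holds even if each block is ordered by an adversary who knows all the values. The matching impossibility result needs only $k+1$ variables in a known order.

For single threshold algorithms, \cite{BCDEFV} show that $\lceil\log_2(1/\varepsilon)\rceil$ copies suffice and that $\log_2(1/\varepsilon)/804$ are necessary. We show that their upper bound is exact.

\medskip
\noindent{\bf Main Result 2 (Theorem~\ref{thm:single}):} The optimal ratio of single threshold algorithms with $k$ blocks is $1-2^{-k}$.

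\subsection{Our Techniques}

Let $G$ be the distribution function of the maximum of a block, and consider a threshold that no value in the block passes with probability $g$. For $x$ above the threshold, \cite{BCDEFV} study the event that some value passes and all passing values exceed $x$. They bound its probability from below by $g(1-G(x))$. We show that it is at least $g(1-G(x))/G(x)$. The extra factor is large at low quantiles, which is where the later blocks operate.

With this bound, the tail probability of a block threshold algorithm is at least a piecewise linear function of the odds $(1-G)/G$, while the tail probability of the prophet is a concave function of the odds. We choose the quantiles so that every linear piece is tangent to $\rho_k$ times the prophet's curve. The tangency points obey the square root recursion that defines $\delta_k$. The same points then give an instance on which no online algorithm does better.

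\subsection{Extensions}

Matroid constraints are raised as an open direction in \cite{BCDEFV}. Kleinberg and Weinberg \cite{KW12} proved that for $k=1$ they cost nothing compared with a single choice. We prove this for every $k$, provided that the matroid is linear, that is, representable over some field. Uniform, partition, laminar, graphic, and transversal matroids are all linear.

\medskip
\noindent{\bf Additional Result (Theorem~\ref{thm:matroid}):} Under any linear matroid constraint, an online algorithm with $k$ blocks achieves the ratio $\rho_k$.
\medskip

The proof decomposes the vector space into layers that behave like single-choice problems. It then passes the arriving elements through a cascade of greedy filters, which creates the independence needed for the factor $1/G$. We make no claim about the running time of this algorithm, and we do not know whether $\rho_k$ is achievable for non-representable matroids.

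\subsection{Related Work}

Competition complexity goes back to Bulow and Klemperer \cite{BK96}. Brustle, Correa, D\"utting, and Verdugo \cite{BCDV} brought it to prophet inequalities in the i.i.d.\ case. After \cite{BCDEFV}, Ezra and Garbuz treated correlated values \cite{EG-cor} and random order \cite{EG-sec}, and Azar and Biran \cite{AB26} treated cost minimization. Describing a sharp prophet constant by a recursion, and ending a hard instance with a rare large value, are ideas familiar from Hill and Kertz \cite{HK82}. The shape of our hard instance is suggested by \cite[Proposition~1]{BCDEFV}, which reduces the problem to weighted Bernoulli variables in increasing order.

Our matroid analysis uses the revenue and surplus accounting of \cite{KW12}. Chains of contracted subsets appear in the contention resolution schemes of Feldman, Svensson, and Zenklusen \cite{FSZ16}. Kalantarzadeh and Pashkovich \cite{KP26} derived thresholds for $k=1$ from a weighted principal partition; see also \cite{MNV26,ABHM26}. We use the analogous decomposition on the lattice of subspaces, which is the classical filtration of Harder and Narasimhan \cite{HN75}.

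\subsection{Organization}

Section~\ref{sec:model} fixes notation and defines the constants. Sections~\ref{sec:block} and~\ref{sec:single} treat block threshold and single threshold algorithms, and Section~\ref{sec:matroid} treats linear matroids. Appendix~\ref{app:mass} shows that the ratio $\rho_k$ can be attained in expectation without random tie-breaking.

\section{Preliminaries}\label{sec:model}

\paragraph{Instances and Blocks.}
An instance consists of distribution functions $F_1,\dots,F_n$ on $\mathbb R_{\ge0}$ with finite means. A block consists of independent values $v_i\sim F_i$, which arrive in the order $1,\dots,n$ unless we say otherwise. We write
\[
M=\max_{i\in[n]}v_i,\qquad G(x)=\Pr[M\le x]=\prod_{i=1}^nF_i(x),\qquad \OPT=\EE[M]=\int_0^\infty(1-G(x))\dd x .
\]
The $k$ blocks are independent, and we number them \emph{backwards}: block $k$ arrives first and block $1$ arrives last. The value accepted by an algorithm is denoted by $\ALG$, with $\ALG=0$ if it accepts nothing.

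\begin{definition}[\cite{BCDEFV}]
For $\varepsilon\in(0,1)$, the $(1-\varepsilon)$-competition complexity of a class of algorithms is the least positive integer $k(\varepsilon)$ with the following property. For all $k\ge k(\varepsilon)$ and all instances, some algorithm in the class has $\EE[\ALG]\ge(1-\varepsilon)\OPT$ on $k$ blocks.
\end{definition}

\paragraph{Thresholds and Quantiles.}
As in \cite{BCDEFV}, a threshold $\tau$ comes with a tie-breaking probability $p$. A value is \emph{active} if it exceeds $\tau$, or if it equals $\tau$ and an independent coin of bias $p$ shows heads. Threshold algorithms accept the first active value. The \emph{quantile} of a threshold is the probability that a block has no active value. Every $g\in(0,1)$ is the quantile of some threshold. Indeed, for $\tau=\min\{x:G(x)\ge g\}$, the quantile moves continuously from $G(\tau)\ge g$ to $\Pr[M<\tau]\le g$ as $p$ goes from $0$ to $1$.

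\paragraph{The Constants.}
For $\delta>0$ define
\begin{equation}\label{eq:lambda}
\lambda_0(\delta)=0,\qquad \lambda_j(\delta)=\sqrt{\delta+2\lambda_{j-1}(\delta)}\quad(j\ge1).
\end{equation}
By induction, $\lambda_j(\delta)$ is strictly increasing in $j$. For $j\ge1$ it is continuous and strictly increasing in $\delta$, tends to $0$ as $\delta\to0$, and satisfies $\lambda_j(1)\ge1$. Hence there is a unique $\delta_k\in(0,1]$ with $\lambda_k(\delta_k)=1$, and $\delta_k$ decreases in $k$. We put $\rho_k=1/(1+\delta_k)$. When $k$ is fixed we write $\lambda_j=\lambda_j(\delta_k)$ and
\begin{equation}\label{eq:g}
g_j=\frac{\lambda_{j-1}+\lambda_j}{2}\qquad(j=1,\dots,k),
\end{equation}
so that $0<g_1<\dots<g_k<1$. For $k=1$ this gives the median, $g_1=1/2$.

\section{Block Threshold Algorithms}\label{sec:block}

This section proves our main theorem.

\begin{theorem}\label{thm:block}
The following hold for every $k\ge1$ and every $\varepsilon\in(0,1)$.
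\begin{enumerate}
\item[(a)] On every instance, the block threshold algorithm that uses quantile $g_j$ in block $j$ satisfies
\[
\Pr[\ALG>x]\ge\rho_k\Pr[M>x]\qquad\text{for all }x\ge0,
\]
and hence $\EE[\ALG]\ge\rho_k\OPT$. This remains true if an adversary who sees all the values chooses the order within each block.
\item[(b)] For every $\rho>\rho_k$ there is an instance with $n=k+1$ on which every online algorithm with $k$ blocks has $\EE[\ALG]<\rho\cdot\OPT$.
\item[(c)] The $(1-\varepsilon)$-competition complexity of block threshold algorithms, and of all online algorithms, is
\[
k(\varepsilon)=\min\Big\{k\ge1:\lambda_k\Big(\frac{\varepsilon}{1-\varepsilon}\Big)\ge1\Big\}.
\]
For $\varepsilon<1/2$ it satisfies
\[
\big\lceil\log_2\log_2(2/\varepsilon-2)\big\rceil\le k(\varepsilon)\le\big\lceil\log_2\log_2(4/\varepsilon-4)\big\rceil ,
\]
and these two bounds differ by at most one.
\end{enumerate}
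\end{theorem}

We begin with the case of two blocks. Section~\ref{sec:one} bounds the contribution of one block, Section~\ref{sec:quantiles} analyzes the quantiles \eqref{eq:g}, and Section~\ref{sec:hard} constructs the hard instance. Section~\ref{sec:together} estimates $\delta_k$ and completes the proof.

\medskip
\noindent{\it Warm-up: two blocks.}
Here $\lambda_1=\sqrt2-1$, $g_2=1/\sqrt2$, $g_1=(\sqrt2-1)/2$, and $\rho_2=(2+\sqrt2)/4$. Write $q=G(x)$. Lemma~\ref{lem:one} below yields
\[
\Pr[\ALG>x]\ge
\begin{cases}
1-g_2g_1=\rho_2 & \text{if } q\le g_1,\\[2pt]
1-g_2+g_2g_1\frac{1-q}{q}=\rho_2\big(1-q+\frac{(q-\lambda_1)^2}{q}\big) & \text{if } g_1\le q\le g_2,\\[2pt]
(g_2+g_2g_1)\frac{1-q}{q}=\rho_2\frac{1-q}{q} & \text{if } q\ge g_2 .
\end{cases}
\]
Each expression is at least $\rho_2(1-q)$, with equality at $q=0$, $q=\lambda_1$, and $q=1$, respectively. This suggests a hard instance in which $G$ takes only values at or near these three points.

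\subsection{The Contribution of One Block}\label{sec:one}

For $g\in(0,1)$ and $q\in[0,1]$ let
\[
\psi_g(q)=\min\Big\{1-g,\;g\,\frac{1-q}{q}\Big\},\qquad \psi_g(0)=1-g .
\]
The first term is the minimum when $q\le g$, and the second when $q\ge g$. The function $\psi_g$ is non-negative and non-increasing, and it vanishes at $1$.

\begin{lemma}\label{lem:one}
Consider a threshold $\tau$ with quantile $g>0$. Let $X$ be the smallest active value of a block, with $X=0$ if there is none. Then
\[
\Pr[X>x]=1-g\quad\text{for }0\le x<\tau,\qquad\qquad \Pr[X>x]\ge g\,\frac{1-G(x)}{G(x)}\quad\text{for }x\ge\tau .
\]
In particular, if $g<1$ then $\Pr[X>x]\ge\psi_g(G(x))$ for all $x\ge0$.
\end{lemma}

\begin{proof}
If $x<\tau$, then $X>x$ exactly when some value is active. Let $x\ge\tau$, and let $f_i$ be the probability that $v_i$ is inactive. Then $\prod_if_i=g$ and $0<f_i\le F_i(x)$. We have $X>x$ exactly when each value is either inactive or larger than $x$, and not all values are inactive. Therefore
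\[
\Pr[X>x]=\prod_{i=1}^n\big(f_i+1-F_i(x)\big)-g .
\]
For each $i$,
\[
f_i+1-F_i(x)-\frac{f_i}{F_i(x)}=\big(1-F_i(x)\big)\Big(1-\frac{f_i}{F_i(x)}\Big)\ge0 .
\]
So the product is at least $\prod_if_i/F_i(x)=g/G(x)$.
\end{proof}

\subsection{The Optimal Quantiles}\label{sec:quantiles}

Fix $k$, and define functions on $[0,1]$ by
\begin{equation}\label{eq:Psi}
\Psi_0=0,\qquad \Psi_j=\psi_{g_j}+g_j\Psi_{j-1}\quad(j=1,\dots,k).
\end{equation}
We will see that $\Psi_j(G(x))$ is a lower bound on the probability of accepting a value above $x$ when $j$ blocks remain.

\begin{lemma}\label{lem:tangent}
For every $q\in[0,1]$ we have $\Psi_k(q)\ge\rho_k(1-q)$.
\end{lemma}

\begin{proof}
Put $b_0=\delta_k$ and $b_j=2(\lambda_j-\lambda_{j-1})$ for $1\le j\le k$. By \eqref{eq:lambda} and \eqref{eq:g},
\[
b_jg_j=\lambda_j^2-\lambda_{j-1}^2=b_{j-1}\qquad(1\le j\le k).
\]
Substituting $2\lambda_{s-1}=\lambda_s^2-\delta_k$ gives
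\begin{equation}\label{eq:b}
b_s=1+\delta_k-(1-\lambda_s)^2\qquad(1\le s\le k).
\end{equation}
This also holds for $s=0$. In particular $b_k=1/\rho_k$. Multiplying \eqref{eq:Psi} by $b_j$ and summing over $j$, we obtain
\[
\frac{\Psi_k(q)}{\rho_k}=\sum_{j=1}^kb_j\psi_{g_j}(q).
\]
Let $s$ be the number of indices $j$ with $g_j\le q$. For $j>s$ the $j$-th term is $b_j-b_{j-1}$, and for $j\le s$ it is $(\lambda_j^2-\lambda_{j-1}^2)(1-q)/q$. If $s=0$, the sum is $b_k-b_0=1\ge1-q$. If $s\ge1$, then $q>0$, and by \eqref{eq:b} the sum is
\[
(1-\lambda_s)^2+\lambda_s^2\,\frac{1-q}{q}=1-q+\frac{(q-\lambda_s)^2}{q}\ge1-q .\qedhere
\]
\end{proof}

\subsection{A Matching Hard Instance}\label{sec:hard}

Define
\[
d_1=1,\qquad d_{j+1}=\lambda_jd_j\quad(1\le j<k),\qquad t_j=d_1+\dots+d_j\quad(0\le j\le k).
\]
Fix $\eta\in(0,1)$. For $1\le i\le k$, the value $v_i$ is $0$ with probability $\lambda_{i-1}/\lambda_i$ and $t_i$ otherwise. The last value $v_{k+1}$ is $d_k/\eta$ with probability $\eta$ and $0$ otherwise.

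\begin{lemma}\label{lem:hard}
On this instance every online algorithm with $k$ blocks has $\EE[\ALG]\le t_k$, while $\OPT\ge(1-\eta)(1+\delta_k)t_k$.
\end{lemma}

\begin{proof}
By backward induction, if the optimal expected reward after rejecting a value $v$ is $c$, then the optimal expected reward just before seeing $v$ is $\EE[\max\{v,c\}]$. We show by induction on $j$ that the optimal expected reward with $j$ blocks remaining is at most $t_j$. This is clear for $j=0$.

Let $j\ge1$, and let $c_i$ be the optimal expected reward after rejecting $v_i$ in block $j$. We claim that
\[
c_i\le B_i:=t_i-\lambda_i(t_{i-1}-t_{j-1})\qquad(j\le i\le k).
\]
Note that $0\le B_i\le t_i$. For $i=k$, the induction hypothesis gives $c_k\le t_{j-1}+\EE[v_{k+1}]=t_{j-1}+d_k=B_k$. If the claim holds for some $i>j$, then
\[
c_{i-1}\le\EE[\max\{v_i,B_i\}]=t_i-\frac{\lambda_{i-1}}{\lambda_i}(t_i-B_i)=t_i-\lambda_{i-1}(t_{i-1}-t_{j-1})=B_{i-1},
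\]
where the last step uses $t_i=t_{i-1}+\lambda_{i-1}(t_{i-1}-t_{i-2})$. This proves the claim, and so $c_j\le B_j=t_j$. Since $v_1,\dots,v_j$ never exceed $t_j$, the optimal expected reward at the start of block $j$ is also at most $t_j$.

We turn to the prophet. Let $M'=\max_{i\le k}v_i$. For $0\le j<k$ and $x\in[t_j,t_{j+1})$ we have $\Pr[M'\le x]=\prod_{i=j+1}^k\lambda_{i-1}/\lambda_i=\lambda_j$. Hence $\EE[M']=t_k-\Sigma$, where $\Sigma=\sum_{j=1}^{k-1}\lambda_jd_{j+1}$. By \eqref{eq:lambda} and $\lambda_k=1$,
\[
\delta_kt_k=\sum_{j=1}^k(\lambda_j^2-2\lambda_{j-1})d_j=(d_k+\Sigma)-2\Sigma=d_k-\Sigma .
\]
Taking $v_{k+1}$ when it is positive and $M'$ otherwise, the prophet gets at least
\[
d_k+(1-\eta)\EE[M']\ge(1-\eta)(d_k+t_k-\Sigma)=(1-\eta)(1+\delta_k)t_k.\qedhere
\]
\end{proof}

\subsection{Completing the Proof}\label{sec:together}

It remains to estimate $\delta_k$.

\begin{lemma}\label{lem:size}
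For every $k\ge1$ we have $2\cdot2^{-2^k}\le\delta_k\le4\cdot2^{-2^k}$. Moreover, $\delta_k\sim4\cdot2^{-2^k}$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Let $z_j=\lambda_j/2$ and $N=2^{k-1}$. Then $z_k=1/2$, $\delta_k=4z_1^2$, and $z_j^2=z_{j-1}+z_1^2$. For $2\le j\le k$ we have $z_1\le z_{j-1}$, and so
\[
\frac{z_j^2}{1+z_1}\le z_{j-1}\le z_j^2 .
\]
Iterating gives $2^{-N}(1+z_1)^{-(N-1)}\le z_1\le2^{-N}$. By Bernoulli's inequality,
\[
1\ge\frac{\delta_k}{4\cdot2^{-2N}}\ge(1+2^{-N})^{-(2N-2)}\ge1-(2N-2)2^{-N}.
\]
The right-hand side is at least $1/2$ for every positive integer $N$, and it tends to $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
(a) Whatever the order, the algorithm stops in the first block that has an active value, and it receives at least the smallest active value of that block. It reaches block $j$ with probability $\prod_{l>j}g_l$, independently of the contents of block $j$. By Lemma~\ref{lem:one}, \eqref{eq:Psi}, and Lemma~\ref{lem:tangent},
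\[
\Pr[\ALG>x]\ge\sum_{j=1}^k\Big(\prod_{l=j+1}^kg_l\Big)\psi_{g_j}(G(x))=\Psi_k(G(x))\ge\rho_k(1-G(x)).
\]
Integrating over $x$ gives the bound on the expectation.

(b) Apply Lemma~\ref{lem:hard} with $\eta$ so small that $(1-\eta)\rho>\rho_k$.

(c) By (a) and (b), in either class $k$ blocks suffice on all instances if and only if $\rho_k\ge1-\varepsilon$. With $\delta=\varepsilon/(1-\varepsilon)$, this condition is $\delta_k\le\delta$, or equivalently $\lambda_k(\delta)\ge1$, and it is monotone in $k$. By Lemma~\ref{lem:size}, it holds if $2^{2^k}\ge4/\delta=4/\varepsilon-4$, and it holds only if $2^{2^k}\ge2/\delta=2/\varepsilon-2$. For $\varepsilon<1/2$ we have $\delta<1$, so $\log_2(4/\delta)\le2\log_2(2/\delta)$, and the two bounds differ by at most one.
\end{proof}

\section{Single Threshold Algorithms}\label{sec:single}

The positive part of the next theorem is due to \cite{BCDEFV}. Our contribution is the matching instance.

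\begin{theorem}\label{thm:single}
For every $k\ge1$, the optimal ratio of single threshold algorithms with $k$ blocks is $1-2^{-k}$. Hence their $(1-\varepsilon)$-competition complexity is $\lceil\log_2(1/\varepsilon)\rceil$ for every $\varepsilon\in(0,1)$.
\end{theorem}

\begin{proof}
With quantile $1/2$ in every block, Lemma~\ref{lem:one} gives
\[
\Pr[\ALG>x]\ge\sum_{j=0}^{k-1}2^{-j}\,\psi_{1/2}(G(x))\ge(1-2^{-k})(1-G(x)).
\]

For the converse, let $y=k/\sum_{j=1}^kj2^{k-j}$. Take $v_1=1$, and let $v_2$ be $y/\eta$ with probability $\eta$ and $0$ otherwise. Then $\OPT\ge1+y-\eta$. Under any single threshold, the copies of $v_1$ are inactive independently with a common probability $g\in[0,1]$. The algorithm accepts one of them with probability at most $1-g^k$, and it reaches the $j$-th arriving copy of $v_2$ with probability at most $g^j$. Hence
\[
\EE[\ALG]\le f(g):=1-g^k+y\sum_{j=1}^kg^j .
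\]
For $g>0$ we have $f'(g)=g^{k-1}\big(y\sum_{j=1}^kjg^{j-k}-k\big)$. The second factor is non-increasing in $g$ and vanishes at $g=1/2$. Thus $f(g)\le f(1/2)=(1-2^{-k})(1+y)$. Now let $\eta\to0$.
\end{proof}

\section{Extension to Linear Matroids}\label{sec:matroid}

Let $V$ be a finite-dimensional vector space over any field, and give each type $i\in[n]$ a vector $a_i\in V$. The algorithm may accept any set of arrivals whose vectors, counted with multiplicity, are linearly independent. In particular, it accepts at most one copy of each type. Now $\ALG$ is the total accepted value, and $\OPT$ is the expected maximum value of an independent set in one block.

\begin{theorem}\label{thm:matroid}
For every $k\ge1$, every linear matroid, and all $F_1,\dots,F_n$, there is an online algorithm with $k$ blocks such that $\EE[\ALG]\ge\rho_k\OPT$. Hence the $(1-\varepsilon)$-competition complexity for the class of linear matroids is the number $k(\varepsilon)$ of Theorem~\ref{thm:block}.
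\end{theorem}

The second statement follows from the first, because the single-choice problem is the case of rank one. Section~\ref{sec:layers} builds a potential function from the distribution of a block, Section~\ref{sec:cascade} describes the selection rule, and Section~\ref{sec:matroidproof} combines the two.

We may assume that all values lie in a finite set $0=w_0<w_1<\dots<w_m$. To see this, round the values down to finer and finer finite grids. The prophet's rounded value converges to $\OPT$ by monotone convergence, an algorithm for the rounded values earns at least as much on the true ones, and an optimal online algorithm exists by backward induction.

For $Y\subseteq[n]$ let $\spn{Y}$ be the span of $\{a_i:i\in Y\}$. Put $Z_x=\spn{\{i:v_i>x\}}$. By the optimality of the offline greedy algorithm,
\begin{equation}\label{eq:opt}
\OPT=\int_0^\infty\EE[\dim Z_x]\dd x .
\end{equation}

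\subsection{Layers and Potentials}\label{sec:layers}

For subspaces $U,H$ write
\[
r(U\mid H)=\dim(U+H)-\dim H=\dim U-\dim(U\cap H).
\]
This is non-increasing in $H$. A function $\sigma$ of subspaces is \emph{supermodular} if
\[
\sigma(H+H')+\sigma(H\cap H')\ge\sigma(H)+\sigma(H')
\]
for all $H,H'$. The function $H\mapsto\dim(U\cap H)$ is supermodular, because $(U\cap H)+(U\cap H')\subseteq U\cap(H+H')$.

A \emph{potential} is a finite non-negative combination of functions $H\mapsto r(U\mid H)$. A potential is non-increasing, vanishes at $V$, and takes finitely many values, and its negative is supermodular.

Given a chain of subspaces $U_0\subsetneq U_1\subsetneq\dots\subsetneq U_s=V$, define
\[
\Delta_i(H)=\dim(U_i+H)-\dim(U_{i-1}+H)=r(U_i\mid U_{i-1}+H)=r(U_i\mid H)-r(U_{i-1}\mid H).
\]
This is the dimension that remains free in the $i$-th layer once $H$ is taken. It is non-increasing in $H$, and $\sum_i\Delta_i(H)=\dim V-\dim H$ whenever $H\supseteq U_0$. The next lemma is the Harder--Narasimhan construction in the form that we need.

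\begin{lemma}\label{lem:HN}
Let $H_0$ be a subspace, and let $\sigma$ be a supermodular function that takes finitely many values. There are a chain $H_0=U_0\subsetneq\dots\subsetneq U_s=V$ and slopes $\mu_1\ge\dots\ge\mu_s$ such that, for every $i$ and every $H\supseteq H_0$,
\[
\sigma(U_i+H)-\sigma(U_{i-1}+H)\ge\mu_i\,\Delta_i(H),
\]
with equality for $H=H_0$.
\end{lemma}

\begin{proof}
Given $U_{i-1}\ne V$, choose $U_i\supsetneq U_{i-1}$ to maximize
\[
\frac{\sigma(U_i)-\sigma(U_{i-1})}{\dim U_i-\dim U_{i-1}},
\]
and let $\mu_i$ be the maximum. This gives the equality for $H=H_0$. The subspace $U_{i+1}$ was a candidate at step $i$, and its ratio there is a strict convex combination of $\mu_i$ and $\mu_{i+1}$. Hence $\mu_{i+1}\le\mu_i$.

Let $U'=U_i\cap(U_{i-1}+H)$. Then $U_{i-1}\subseteq U'\subseteq U_i$ and $\dim U_i-\dim U'=\Delta_i(H)$. By the choice of $U_i$ we have $\sigma(U')-\sigma(U_{i-1})\le\mu_i(\dim U'-\dim U_{i-1})$, and so $\sigma(U_i)-\sigma(U')\ge\mu_i\Delta_i(H)$. Supermodularity for the pair $U_i$ and $U_{i-1}+H$ gives $\sigma(U_i+H)-\sigma(U_{i-1}+H)\ge\sigma(U_i)-\sigma(U')$.
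\end{proof}

For each $x\ge0$, apply Lemma~\ref{lem:HN} with $H_0=0$ and $\sigma(U)=\EE[\dim(U\cap Z_x)]$. We use the same chain for all $x$ in an interval $[w_l,w_{l+1})$, where $w_{m+1}=\infty$. Denote the resulting layer functions by $\Delta_{x,i}$, and let $q_{x,i}$ be one minus the $i$-th slope. Since
\[
\Delta_{x,i}(H)-\Delta_{x,i}(H+Z_x)=\dim\big((U_i+H)\cap Z_x\big)-\dim\big((U_{i-1}+H)\cap Z_x\big),
\]
the lemma says that for every fixed subspace $H$,
\begin{equation}\label{eq:contract}
\EE[\Delta_{x,i}(H+Z_x)]\le q_{x,i}\,\Delta_{x,i}(H),
\end{equation}
with equality for $H=0$. It follows that $q_{x,i}\in[0,1]$ and
\begin{equation}\label{eq:spectrum}
\sum_i(1-q_{x,i})\Delta_{x,i}(0)=\EE[\dim Z_x].
\end{equation}
The numbers $q_{x,i}$ are non-decreasing in $i$, and they equal $1$ for $x\ge w_m$. They play the role of $G(x)$, one layer at a time.

For a non-increasing function $\phi\ge0$ on $[0,1]$ with $\phi(1)=0$, define
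\[
K_x^\phi(H)=\sum_i\phi(q_{x,i})\Delta_{x,i}(H),\qquad K^\phi(H)=\int_0^\infty K_x^\phi(H)\dd x .
\]
The weights $\phi(q_{x,i})$ are non-increasing in $i$, so summation by parts shows that $K_x^\phi$ is a potential. The integral is a finite sum, so $K^\phi$ is a potential too. The following lemma replaces Lemma~\ref{lem:one}.

\begin{lemma}\label{lem:surplus}
Let $g\in(0,1)$ and $K_x=K_x^{\psi_g}$. For all fixed subspaces $H$ and $P$,
\[
\EE[K_x(H+Z_x)]\le g\,\EE[r(Z_x\mid H)]\qquad\text{and}\qquad K_x(H)\le K_x(H+P)+(1-g)\,r(P\mid H).
\]
\end{lemma}

\begin{proof}
Let $e_i=\EE[\Delta_{x,i}(H+Z_x)]$. If $q_{x,i}>0$, then \eqref{eq:contract} gives
\[
\psi_g(q_{x,i})\,e_i\le g\Big(\frac1{q_{x,i}}-1\Big)e_i\le g\big(\Delta_{x,i}(H)-e_i\big).
\]
If $q_{x,i}=0$, then $e_i=0$ and the outer inequality still holds. Summing over $i$ proves the first claim. For the second, the differences $\Delta_{x,i}(H)-\Delta_{x,i}(H+P)$ are non-negative and sum to $r(P\mid H)$, and all weights are at most $1-g$.
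\end{proof}

\subsection{A Cascade of Greedy Filters}\label{sec:cascade}

We now describe a selection rule for one block. Its parameters are the span $H_0$ of the vectors accepted in earlier blocks and a family of subspaces $P_x\supseteq H_0$, $x\ge0$, that is non-increasing in $x$. Informally, $P_x$ is reserved for values above $x$.

First we split each value into independent bits. For $i\in[n]$ and $l\in[m]$, let the $\xi_{il}$ be independent Bernoulli variables with means $\Pr[v_i=w_l\mid v_i\le w_l]$, or mean $0$ if the condition has probability zero. Then $\max_l\xi_{il}w_l$ has distribution $F_i$, so we may couple $v_i=\max_l\xi_{il}w_l$. The algorithm realizes this coupling by sampling the bits of $i$ conditionally on $v_i$ when $i$ arrives. The sets $S_l=\{i:\xi_{il}=1\}$ are independent.

Let $Y_0=\emptyset$. For $l=1,\dots,m$, filter $l$ scans $Y_{l-1}\cup S_l$ in the order of arrival. It puts $i$ into $Y_l$ if $a_i$ is not in the span of $P_{w_l}$ and the earlier members of $Y_l$. The algorithm accepts the set $A=Y_m$.

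All $m$ decisions about $i$ can be made when $i$ arrives, so the rule is online. It is feasible because $A$ is independent modulo $P_{w_m}\supseteq H_0$. Put
\[
H=H_0+\spn{A},\qquad\text{and}\qquad L_x=P_x+\spn{Y_l}\quad\text{for }x\in[w_l,w_{l+1}).
\]

\begin{lemma}\label{lem:cascade}
For every $x\ge0$, the random subspaces $L_x$ and $Z_x$ are independent, $L_x+Z_x\subseteq H+P_x$, and
\[
|\{i\in A:v_i>x\}|\ge r(P_x\mid H_0)-r(P_x\mid H)+r(Z_x\mid L_x).
\]
\end{lemma}

\begin{proof}
Let $x\in[w_l,w_{l+1})$. The set $Y_l$ is a function of $S_1,\dots,S_l$, whereas $Z_x=\spn{S_{l+1}\cup\dots\cup S_m}$. This proves independence. For each $l'>l$ we have $w_{l'}>x$, and the greedy rule gives
\[
\spn{Y_{l'-1}\cup S_{l'}}\subseteq P_{w_{l'}}+\spn{Y_{l'}}\subseteq P_x+\spn{Y_{l'}} .
\]
Combining these inclusions for $l'=l+1,\dots,m$ yields $L_x+Z_x\subseteq P_x+\spn{A}=H+P_x$.

An element $i\in A$ with $v_i\le x$ lies in none of $S_{l+1},\dots,S_m$, so it lies in $Y_l$. Thus at least $|A|-|Y_l|$ accepted values exceed $x$. The set $Y_l$ is independent modulo $P_{w_l}\supseteq P_x$, so $|Y_l|=\dim L_x-\dim P_x$. Also,
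\[
|A|=\dim(H+P_x)-r(P_x\mid H)-\dim H_0\ge\dim(L_x+Z_x)-r(P_x\mid H)-\dim H_0 .
\]
Subtracting the expression for $|Y_l|$ proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:matroid}}\label{sec:matroidproof}

The next lemma shows that the recursion \eqref{eq:Psi} can be carried out on potentials.

\begin{lemma}\label{lem:step}
Let $C$ be a potential, let $g\in(0,1)$, and put $W=K^{\psi_g}+gC$. For every subspace $H_0$ there is a family $(P_x)$ for which the cascade satisfies
\[
\EE\Big[\sum_{i\in A}v_i+C(H)\Big]\ge W(H_0).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:HN} to $H_0$ and $\sigma=-W$, obtaining a chain $(U_i)$ with layer functions $\Delta_i$ and slopes $\mu_i$. The slopes are non-negative because $W$ is non-increasing. Let $P_x=U_i$, where $i$ is the number of slopes that exceed $x$. For subspaces $H'\supseteq H_0$ define
\[
T(H')=\int_0^\infty r(P_x\mid H')\dd x=\sum_i\mu_i\Delta_i(H').
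\]
Summing the inequalities of Lemma~\ref{lem:HN} over $i$, and using $W(V)=0$, we get
\begin{equation}\label{eq:TW}
T(H')\le W(H')\quad\text{for all }H'\supseteq H_0,\qquad T(H_0)=W(H_0).
\end{equation}
Integrating the inequality of Lemma~\ref{lem:cascade} over $x$ gives
\begin{equation}\label{eq:revsur}
\EE\Big[\sum_{i\in A}v_i\Big]\ge W(H_0)-\EE[T(H)]+\int_0^\infty\EE[r(Z_x\mid L_x)]\dd x .
\end{equation}
Write $K_x=K_x^{\psi_g}$. Since $L_x$ is independent of $Z_x$, we can condition on $L_x$ and apply the first part of Lemma~\ref{lem:surplus}. We then use the inclusion in Lemma~\ref{lem:cascade}, followed by the second part of Lemma~\ref{lem:surplus}:
\[
g\,\EE[r(Z_x\mid L_x)]\ge\EE[K_x(L_x+Z_x)]\ge\EE[K_x(H+P_x)]\ge\EE\big[K_x(H)-(1-g)\,r(P_x\mid H)\big].
\]
Integrating over $x$ and applying \eqref{eq:TW},
\[
g\int_0^\infty\EE[r(Z_x\mid L_x)]\dd x\ge\EE\big[W(H)-gC(H)-(1-g)T(H)\big]\ge g\,\EE[T(H)-C(H)].
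\]
Dividing by $g$ and substituting into \eqref{eq:revsur} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Each $\Psi_j$ is non-negative and non-increasing and vanishes at $1$, so $W_j=K^{\Psi_j}$ is a potential. By \eqref{eq:Psi}, we have $W_0=0$ and $W_j=K^{\psi_{g_j}}+g_jW_{j-1}$. In block $j$, run the cascade of Lemma~\ref{lem:step} with $C=W_{j-1}$, $g=g_j$, and $H_0$ equal to the span of the vectors accepted so far. The block is independent of $H_0$. So, by induction on $j$, the conditional expected value collected in the last $j$ blocks is at least $W_j(H_0)$. By Lemma~\ref{lem:tangent}, \eqref{eq:spectrum}, and \eqref{eq:opt},
\[
\EE[\ALG]\ge W_k(0)=\int_0^\infty\sum_i\Psi_k(q_{x,i})\Delta_{x,i}(0)\dd x\ge\rho_k\int_0^\infty\EE[\dim Z_x]\dd x=\rho_k\OPT .\qedhere
\]
\end{proof}

Linearity enters through the identity $\dim(U+H)+\dim(U\cap H)=\dim U+\dim H$, on which Lemma~\ref{lem:HN} and both of its applications rest. The flats of a general matroid do not satisfy this identity, so the non-representable case would need a different argument.

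\appendix
\section{Point Masses without Randomization}\label{app:mass}

When the distributions have point masses, \cite{BCDEFV} show that forbidding random tie-breaking raises the competition complexity of single threshold algorithms to $\Theta(1/\varepsilon)$. Block threshold algorithms lose nothing under this restriction.

\begin{proposition}
In the single-choice problem, let $\tau_j=\int_0^\infty\Psi_j(G(x))\dd x$. The algorithm that accepts the first value strictly above $\tau_j$ in block $j$ satisfies $\EE[\ALG]\ge\tau_k\ge\rho_k\OPT$.
\end{proposition}

\begin{proof}
The thresholds are finite because $\psi_g(q)\le1-q$, and $\tau_k\ge\rho_k\OPT$ by Lemma~\ref{lem:tangent}. We show by induction that the algorithm collects at least $\tau_j$ in expectation when $j$ blocks remain. This is trivial for $j=0$.

Let $j\geq1$ and $\gamma=G(\tau_j)$. If $\gamma=0$, the algorithm almost surely accepts a value above $\tau_j$ in block $j$. Otherwise let $h=\int_{\tau_j}^\infty(1/G(x)-1)\dd x$. Bounding $\psi_{g_j}(G(x))$ by its first term for $x<\tau_j$ and by its second term for $x\geq\tau_j$, we get from \eqref{eq:Psi} that
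\[
\tau_j\le(1-g_j)\tau_j+g_jh+g_j\tau_{j-1},
\]
that is, $\tau_j\le h+\tau_{j-1}$. By Lemma~\ref{lem:one} and the induction hypothesis, the expected reward is at least $(1-\gamma)\tau_j+\gamma h+\gamma\tau_{j-1}\ge\tau_j$.
\end{proof}

\end{document}
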